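# Runaway dilaton and free fall after non-eternal and eternal inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The residual couplings of a dilaton that runs away to infinite bare string coupling have been estimated for power-law inflation started at the exit from self-regeneration. We remove both restrictions. For any monotonic potential with finite mean reheating volume, the violation of the universality of free fall has a floor, with optimal coefficient, set by the tensor-to-scalar ratio and the inflaton range. For self-regenerating inflation on an exponential plateau we find the exact probability law of the violation, whose mean can lie twelve orders of magnitude below the original estimate.

---

String theory pairs the graviton with a scalar, the dilaton $\phi$, which sets the string coupling $g_s^2=e^\phi$. If this field stays light and keeps its tree-level couplings, bodies of different composition fall at rates that differ far more than experiment allows [1]. One way out is to give it a mass. Another was proposed in [2] (see also [3]): if the loop-corrected coupling functions $B_i(\phi)$ share an extremum, the cosmological expansion drives the dilaton there, and it decouples. Damour, Piazza and Veneziano (DPV) [4,5] studied the case, suggested in [6], where the extremum lies at infinite bare coupling, $B_i=C_i+{\cal O}(e^{-\phi})$. For an inflaton potential $\chi^n$, and a trajectory started at the exit from self-regenerating inflation, they obtained

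$$
\eta\equiv\frac{\Delta a}{a}\simeq 5.2\times10^{-4}\,\kappa^2\,\delta_H^{8/(n+2)} . \tag{1}
$$

Here $\delta_H\simeq5\times10^{-5}$ is the amplitude of density fluctuations, and $\kappa$ is a ratio of couplings expected to be of order one. For $n=2$ this gives $1.3\times10^{-12}\kappa^2$.

MICROSCOPE has since measured $\eta=(-1.5\pm2.3\pm1.5)\times10^{-15}$ [7], so that $|\eta|<7\times10^{-15}$ at two standard deviations. The limit $r<0.036$ on the tensor-to-scalar ratio [8] also excludes the potentials $n=2$ and $n=4$. Later work has refined the composition dependence of the force [9] and constrained the late evolution of the field, with its present coupling treated as a free parameter [10,11]. To our knowledge the inflationary prediction has remained that of [4,5], where the self-regenerating regime was explicitly left open.

In this letter we treat both fields stochastically and find that:

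(i) If the mean reheating volume is finite, then for every monotonic potential $\eta\gtrsim2\times10^{-10}\kappa^2r/D^2$, where $D$ is the inflaton range, in reduced Planck units, covered before the observed scales leave the horizon. This rests on a new, sharp bound on the duration of non-eternal inflation.

(ii) In the self-regenerating regime Eq. (1) is not an attractor value. On an exponential plateau the law of $\eta$ is given, for every initial inflaton value, by a single integral, and it satisfies MICROSCOPE with $\kappa\sim1$.

We use the Einstein-frame model of [4,5]. The inflaton $\chi$ and the rescaled dilaton $\varphi$ have canonical kinetic terms. They are measured in units of $(4\pi G)^{-1/2}=\sqrt2M_P$, where $M_P$ is the reduced Planck mass. At strong coupling $g_s^2\simeq e^{c\varphi}$, with $c\sim1$, and the potential is $V=V_0(\chi)+V_1(\chi)e^{-c\varphi}+\dots$, with $V_1>0$. To lowest order in $V_1e^{-c\varphi}/V_0$, the coarse-grained fields obey the Itô equations [5]

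$$
d\chi=-v\,dp+\sigma\,dW_1,\qquad d\varphi=\frac c2\,\frac{V_1}{V_0}\,e^{-c\varphi}\,dp+\sigma\,dW_2 . \tag{2}
$$

Here $p$ counts e-folds, $W_1$ and $W_2$ are independent Brownian motions, $v=V_0'/2V_0$, and $\sigma^2=(H/2\pi)^2=V_0/6\pi^2$. Probabilities refer to a comoving point, without volume weighting. The scalar and tensor spectra are $P_\zeta=\sigma^2/v^2$ and $16\sigma^2$. At the value $\chi_*$ where the pivot scale leaves the horizon, therefore, $\sigma_*^2=rA_s/16$, with $A_s=2.1\times10^{-9}$ [12].

We take two results from [4,5]. First, if the gauge coupling behaves as $g_F^2\propto1-b_Fe^{-c\varphi}$, the coupling to hadrons and the violation of free fall are

$$
\alpha\simeq40\,b_F\,c\,e^{-c\varphi},\qquad \eta\simeq5.2\times10^{-5}\alpha^2 . \tag{3}
$$

Second, $\varphi$ hardly moves after inflation if the dark sector decouples like the visible one, as we assume. We take $V_1/V_0\le b$ and define $\kappa=|b_F|/(bc)$. In the model behind Eq. (1), $V_1/V_0=b$.

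Let $\tau=\int\sigma^2dp$ be the accumulated variance, and write $\int\sigma\,dW_2=B_\tau$. Since the inflaton evolves autonomously, $B$ is a Brownian motion independent of the inflaton trajectory. The equation for $e^{c(\varphi-B)}$ contains no noise term and integrates at once (cf. the Appendix of [5]). After $N$ e-folds, with total variance $T=\tau(N)$,

$$
e^{c\varphi}=e^{c\varphi_{\rm in}+cB_T}+\frac{c^2}{2}\int_0^N dp\,\frac{V_1}{V_0}\,e^{c(B_T-B_{\tau(p)})} . \tag{4}
$$

When the noise and the first term are negligible and $V_1/V_0=b$, this gives $|\alpha|=80\kappa/N$, from which DPV obtained Eq. (1).

Let us first consider non-eternal inflation, and let $N$ be the time at which the inflaton, started at $\chi_{\rm in}=\chi_*+\Delta$, first reaches $\chi_*$. We assume that:

- $V_0$ is smooth, positive and non-decreasing between $\chi_*$ and a reflecting wall placed anywhere at or beyond $\chi_{\rm in}$;
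- the energy density there is sub-Planckian, in the sense that $\sigma^2\le1/2$;
- $\langle e^{3N}\rangle<\infty$, which holds whenever the mean reheating volume is finite.

The last condition is the criterion of [13]. We impose no lower bound on the slope, so the potential may have exactly flat stretches. Earlier results bound the duration of non-eternal inflation by the de Sitter entropy [14,15], or treat a constant slope [13,15]. A field-range bound that does not use the volume gives $N\lesssim(\Delta/\sigma)^2$ [16]. We shall prove a bound linear in $\Delta/\sigma$.

In the variable $x=\int_{\chi_*}^\chi d\chi/\sigma$, the first of Eqs. (2) reads $dx=-\beta\,dp+dW_1$, with $\beta=(v/\sigma)(1+\sigma^2/2)\ge0$. As functions of the starting point, $u(x)=\langle N\rangle$ and $g(x)=\langle e^{3N}\rangle$ are finite and satisfy the usual first-passage equations [17],

$$
\tfrac12u''-\beta u'=-1,\qquad \tfrac12g''-\beta g'=-3g . \tag{5}
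$$

The boundary conditions are $u(0)=0$, $g(0)=1$, and $u'=g'=0$ at the wall $x=X$. Put $t=\sqrt6\,(X-x)$, $\hat\beta=\beta/\sqrt6$ and $w=\sqrt6\,u'/2$, and define a Prüfer angle by $\tan\theta=g'/(\sqrt6\,g)$. Equations (5) become

$$
\frac{dw}{dt}=1-2\hat\beta w,\qquad \frac{d\theta}{dt}=1-\hat\beta\sin2\theta,\qquad w(0)=\theta(0)=0 . \tag{6}
$$

Both $w$ and $\theta$ stay non-negative. Because $g$ is finite and positive, $\theta$ never reaches $\pi/2$. Moreover $d(\theta-w)/dt=\hat\beta(2w-\sin2\theta)\ge-2\hat\beta(\theta-w)$, so $\theta-w$ cannot become negative. Hence

$$
0\le w\le\theta<\pi/2,\qquad 0\le u'<\pi/\sqrt6 . \tag{7}
$$

On average $w$ obeys a bound twice as strong. To see this, consider $K=(\pi/2-\theta)(w-\theta/2)$. From Eqs. (6),

$$
\frac{dK}{dt}=\frac\pi4-w-\hat\beta\left[\Big(w-\frac\theta2\Big)(\pi-2\theta-\sin2\theta)+\Big(\frac\pi2-\theta\Big)\Big(\theta-\frac{\sin2\theta}{2}\Big)\right]. \tag{8}
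$$

Since $\sin2\theta\le\min(2\theta,\pi-2\theta)$, the square bracket is non-negative wherever $K\ge0$. Wherever $K\le0$ we have instead $w\le\theta/2<\pi/4$. Therefore $K_+=\max(K,0)$ satisfies $dK_+/dt\le\pi/4-w$ almost everywhere.

By Eq. (7), $0\le K_+\le(\pi/2-\theta)\theta/2\le\pi^2/32$. Integrating from $x_{\rm in}$ to $0$ then gives $\int w\,dt\le(\pi/4)\sqrt6\,x_{\rm in}+\pi^2/32$. As $u(x_{\rm in})=\frac13\int w\,dt$ and $\sigma\ge\sigma_*$, we find

$$
\langle N\rangle\le\frac{\pi}{2\sqrt6}\int_{\chi_*}^{\chi_{\rm in}}\frac{d\chi}{\sigma}+\frac{\pi^2}{96}\;\le\;\bar N\equiv\frac{\pi}{2\sqrt6}\,\frac{\Delta}{\sigma_*}+\frac{\pi^2}{96}. \tag{9}
$$

To use this in Eq. (4) we must control the fluctuations of $N$ and the size of $T$. The process $u(x_p)+p$ is a martingale with increment $u'dW_1$ and final value $N$. Thus ${\rm Var}\,N=\langle\int u'^2dp\rangle$, which Eq. (7) bounds.

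For $T$, let $\ell=\pi/\sqrt6$ and $\Phi(x)=\int_0^x\sigma^2(u'+\ell)\,dx$. Using $d\ln\sigma/dx=\sigma v\le\sigma^2\beta$ and Eqs. (5) and (7), we have

$$
\tfrac12\Phi''-\beta\Phi'\le\sigma^2\left(-1-\ell\beta+2\ell\sigma^2\beta\right)\le-\sigma^2 .
$$

Reflection at the wall can only lower $\Phi$. Itô's formula therefore gives $\langle T\rangle\le\Phi(x_{\rm in})\le2\ell\int\sigma\,d\chi$. In summary,

$$
{\rm Var}\,N\le\frac{\pi^2}{6}\,\bar N,\qquad \langle T\rangle\le\frac{2\pi}{\sqrt6}\,\sigma_{\rm in}\Delta . \tag{10}
$$

The exponential noise factors in Eq. (4) are at most $\exp[c\max_\tau(B_T-B_\tau)]$. Given the inflaton trajectory, this maximum has the law of $\sqrt T\,|{\cal G}|$, with ${\cal G}$ a standard Gaussian, so its mean square is $\langle T\rangle$. Applying Chebyshev's inequality to it and to $N$, we conclude that, for any $\delta,\rho>0$, the coupling at $\chi_*$ obeys

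$$
|\alpha|\ge\frac{80\,\kappa\,e^{-c\rho}}{N_0+(1+\delta)\bar N}\quad\text{with probability at least}\quad 1-\frac{\pi^2}{6\delta^2\bar N}-\frac{2\pi\sigma_{\rm in}\Delta}{\sqrt6\,\rho^2}. \tag{11}
$$

Here $N_0=2e^{c\varphi_{\rm in}}/(bc^2)$. As in [4,5], we suppose that it is inflation which decouples the dilaton, so that $N_0\ll\bar N$. The remaining $N_*\simeq55$ e-folds add at most about $N_*$ to the denominator.

For $\bar N\gg N_*$ and $c^2\sigma_{\rm in}\Delta\ll1$, both $\delta$ and $c\rho$ can be taken small. For instance, if $r=10^{-3}$, $\Delta=5$ and $\sigma_{\rm in}\le2\sigma_*$, the choice $\delta=0.01$, $\rho=0.05$ gives a probability above 99%. In terms of $D=\sqrt2\,\Delta$ we thus obtain

$$
|\alpha|\gtrsim\frac{80\sqrt3}{\pi}\,\kappa\,\frac{\sqrt{rA_s}}{D},\qquad \eta\gtrsim2.1\times10^{-10}\,\kappa^2\,\frac{r}{D^2}. \tag{12}
$$

This is our first main result. The shape of the potential has dropped out, and the scale of the effect is fixed by the tensor power $rA_s$.

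The coefficient in Eq. (9) is optimal for the diffusion (2). Take $\beta=0$ on intervals of length $\pi/2-\epsilon$ in $t$, separated by very short intervals on which $\int\beta\,dx$ is large. Along each flat interval $w$ and $\theta$ grow with unit slope, and across each short one they return as close to zero as we please. Then $\theta$ stays below $\pi/2$, so the equation for $g$ has a positive solution, which bounds $\langle e^{3N}\rangle$. Meanwhile the average of $w$ tends to $\pi/4$ as $\epsilon\to0$. For $\sigma_*\to0$ at fixed $\Delta$, $\sigma$ is constant up to relative terms ${\cal O}(\sigma_*\Delta)$. With $V_1/V_0=b$, Eqs. (4) and (10) then show that Eq. (12) is saturated as well.

Such staircases have features of width $\sim H$, for which Eq. (2) is not a reliable physical description. Ordinary slow-roll potentials, however, come close to the bound. If the local condition $P_\zeta\le1/6$ of [13] holds everywhere, then $\hat\beta\ge1$, and Eq. (6) gives $w\le1/2$. The coefficient $\pi/2\sqrt6$ is replaced by $1/\sqrt6$, and the floor on $\eta$ rises by the factor $\pi^2/4$. A constant slope, $\hat\beta=1$, attains this value.

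Combining Eq. (12) with the MICROSCOPE limit, we find that a runaway dilaton is compatible with non-eternal inflation only if

$$
D\gtrsim170\,\kappa\,\sqrt r . \tag{13}
$$

The coefficient becomes $270$ under the local condition. This resembles Lyth's bound [18], but it concerns the range covered *before* horizon exit, and it comes from a test of free fall. In particular, $D\le1$ requires $r\lesssim3\times10^{-5}/\kappa^2$.

Let us now drop the assumption of finite volume, and follow the fields to the end of inflation. In the time $\tau$, with $S=1/\sigma^2$ the de Sitter entropy, Eqs. (2) become

$$
d\chi=\tfrac12S'(\chi)\,d\tau+d\tilde B,\qquad d\varphi=\tfrac c2\,s\,e^{-c\varphi}\,d\tau+dB,\qquad s\equiv S\,V_1/V_0, \tag{14}
$$

where $\tilde B$ is a second Brownian motion. Suppose first that $s$ is constant, and put $z=se^{-c\varphi}$. Following [4,5] we omit the first term of Eq. (4); keeping it can only lower $z$. Reversing time in Eq. (4), we see that $1/z_{\rm end}$ has the law of $A_T$, where

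$$
A_\tau=\frac{c^2}2\int_0^\tau e^{cB_{\tau'}}\,d\tau' .
$$

Hence ${\rm Prob}(z_{\rm end}>z)={\rm Prob}(\tau_z>T)$, where $\tau_z$ is the time at which $A$ reaches $1/z$. The times $\tau_z$ and $T$ are independent.

The law of $A_\tau$ is known [19,20]. We rederive the form we need, because the same function will also govern the inflaton. The process $Y=e^{cB_\tau}/(1/z-A_\tau)$ starts at $z$, diverges at $\tau_z$, and obeys

$$
d\ln Y=\tfrac12c^2\,Y\,d\tau+c\,dB . \tag{15}
$$

Consider the function

$$
f_\nu(z)=\frac{\sqrt\pi\,(z/4)^\nu}{\Gamma(\nu+\frac12)}\;{}_1F_1(\nu;1+2\nu;-z)=\frac1{\Gamma(\nu)}\int_0^z dq\;q^{\nu-1}e^{-q}\Big(1-\frac qz\Big)^{\nu}, \tag{16}
$$

where the second form holds for ${\rm Re}\,\nu>0$. Its power series shows that it solves $(z\partial_z)^2f+z^2\partial_zf=\nu^2f$. For $\nu>0$ the integral shows that $f_\nu(\infty)=1$ and that $0<f_\nu(z)\le(1+\nu/z)^{-\nu}$. Therefore $e^{-c^2\nu^2\tau/2}f_\nu(Y)$ is a bounded martingale, and

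$$
\big\langle e^{-c^2\nu^2\tau_z/2}\big\rangle=f_\nu(z). \tag{17}
$$

To invert this Laplace transform we need a bound for ${\rm Re}\,\nu\ge0$. Term by term, $|{}_1F_1|\le e^z$ there. Also $|\Gamma(x+iy)|\ge\Gamma(x)/\sqrt{\cosh\pi y}$ for $x\ge1/2$ ([21], Eq. 5.6.7). Thus

$$
|f_\nu(z)|\le\sqrt\pi\,e^z\,\frac{(z/4)^{{\rm Re}\,\nu}\,e^{\pi|{\rm Im}\,\nu|/2}}{\Gamma({\rm Re}\,\nu+\frac12)} .
$$

Now ${\rm Prob}(\tau_z\le\tau)=(\pi i)^{-1}\int f_\nu\,e^{c^2\nu^2\tau/2}\,d\nu/\nu$, taken along the image of the Bromwich line. We move this contour to the imaginary axis. The arcs at infinity vanish, by the growth of $\Gamma$ for $|\arg\nu|\le\pi/3$ and by the Gaussian factor beyond. The half-residue at $\nu=0$ contributes $1$, which leaves

$$
Q(z,\tau)\equiv{\rm Prob}(\tau_z>\tau)=-\frac2\pi\int_0^\infty\frac{dk}{k}\;{\rm Im}f_{ik}(z)\;e^{-c^2k^2\tau/2}. \tag{18}
$$

We shall also use the limit $f_{a/L}(e^{-L})\to e^{-a}$ as $L\to\infty$, which follows from Eq. (16). By Eq. (17) it implies that, as $z\to0$,

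$$
c^2\tau_z/\ln^2z\;\longrightarrow\;1/{\cal G}^2\quad\text{in law}. \tag{19}
$$

These formulae control any potential. If $s$ stays between $s_-$ and $s_+$ along a given inflaton trajectory, Eq. (4) shows that the conditional probability of $e^{-c\varphi_{\rm end}}>y$ lies between $Q(s_+y,T)$ and $Q(s_-y,T)$. When $c\sqrt T\gg1+|\ln s_\pm|$, Eq. (19) then gives $\varphi_{\rm end}\simeq\sqrt T\,|{\cal G}|$. This is the reflected diffusion familiar from quintessence fields during inflation [22,23].

Along the classical trajectory of the $\chi^n$ model, $T\simeq nP_\zeta(\chi_{\rm in})/(2n+4)$. Equation (1) is therefore tied to the choice $P_\zeta(\chi_{\rm in})\sim1$. A start deep in the self-regenerating region makes the coupling exponentially small in $\sqrt{P_\zeta(\chi_{\rm in})}$.

There is also a ceiling which holds for every initial value of the dilaton. For constant $s$ and $m\ge1$, Itô's formula gives, at fixed $\tau$,

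$$
\frac{d\langle z^m\rangle}{d\tau}=\frac{c^2}{2}\left(m^2\langle z^m\rangle-m\langle z^{m+1}\rangle\right).
$$

All moments are finite because $z\le z_{\rm in}e^{-cB_\tau}$. By Jensen's inequality, $h=\|z\|_m\equiv\langle z^m\rangle^{1/m}$ obeys $dh/d\tau\le\frac12c^2h(m-h)$. Whatever $h(0)$, this implies $h\le m/(1-e^{-mc^2\tau/2})\le m+2/(c^2\tau)$. Averaging over the independent time $T$, we get

$$
\|z_{\rm end}\|_m\le m+\big\|2/(c^2T)\big\|_m . \tag{20}
$$

Let us apply these results to an exponential plateau, the shape of the potentials of [24,25]. We take

$$
V=\frac{V_\infty}{1+e^{-\chi/\mu}-b\,e^{-c\varphi}} . \tag{21}
$$

On the plateau this equals $V_\infty(1-e^{-\chi/\mu})(1+be^{-c\varphi})$ up to terms of second order in the two exponentials. At leading order in $1/N_*$ it gives $n_s=1-2/N_*$ and $r=16\mu^2/N_*^2$. Since $1/V$ is additive, Eqs. (14) hold for it without truncation, with the constant value $s=bS_\infty$. From Eq. (3),

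$$
|\alpha|\simeq\tfrac52\,\kappa\,c^2\,rA_s\,z_{\rm end}. \tag{22}
$$

Define $\xi=S_\infty e^{-\chi/\mu}$, whose initial value is $\xi_{\rm in}\simeq(2N_*/A_s)\,e^{-\Delta/\mu}$. We follow the inflaton to $\xi=\infty$, which it reaches at finite $\tau$. Stopping at $\chi\simeq0$ instead would change $T$ by about $2\mu^2/S_\infty$, the equivalent of a few e-folds.

The first of Eqs. (14) now reads $d\ln\xi=\xi\,d\tau/2\mu^2-d\tilde B/\mu$. This is Eq. (15) with $c$ replaced by $1/\mu$, so that $\langle e^{-\nu^2T/2\mu^2}\rangle=f_\nu(\xi_{\rm in})$. Averaging Eq. (18) over $T$, we obtain our second main result,

$$
{\rm Prob}(z_{\rm end}>z)=-\frac2\pi\int_0^\infty\frac{dk}{k}\;{\rm Im}f_{ik}(z)\;f_{c\mu k}(\xi_{\rm in}). \tag{23}
$$

The interchange of average and integral is justified by absolute convergence. Indeed, ${\rm Im}f_{ik}$ is ${\cal O}(k)$ at small $k$ and ${\cal O}(e^{\pi k/2})$ at large $k$, while the last factor decays faster than any exponential.

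Equation (23) covers the whole passage from classical rolling to pure diffusion. For $\xi\to\infty$, Eq. (16) gives $f_{a\sqrt\xi}(\xi)\to e^{-a^2}$. Both $T$ and $\tau_z$ are then sharply peaked, $z_{\rm end}\simeq\xi_{\rm in}/(c\mu)^2$, and

$$
|\alpha|\simeq\frac{80\,\kappa}{N_*}\,e^{-\Delta/\mu}\qquad(\xi_{\rm in}\gg1). \tag{24}
$$

Self-regeneration sets in at $P_\zeta=1/6$, that is at $\Delta\simeq9\mu$. A start there gives $\eta\simeq1.4\times10^{-12}\kappa^2$, independently of $\mu$, which MICROSCOPE excludes unless $\kappa\lesssim0.07$. A start at $\Delta\gtrsim12\mu$ is already allowed with $\kappa=1$.

For $\Delta\gtrsim25\mu$ one has $\xi_{\rm in}\le1$, and diffusion takes over. Using $f_\nu(\xi_{\rm in})\le(1+\nu)^{-\nu}$, which is at most $1$ for $\nu<2$ and at most $3^{-\nu}$ for $\nu>2$, we find

$$
\big\langle(2\mu^2/T)^2\big\rangle=2\int_0^\infty d\nu\,\nu^3f_\nu(\xi_{\rm in})<16 .
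$$

Equations (20) and (22) then give, for any initial value of the dilaton,

$$
\langle\alpha^2\rangle^{1/2}\lesssim\kappa\,A_s\left(5c^2r+\frac{160}{N_*^2}\right). \tag{25}
$$

For $c=1$ and $\mu^2=3/4$ (so that $r\simeq0.004$), this means $\langle\eta\rangle\lesssim1.2\times10^{-24}\kappa^2$. Finally, when $\xi_{\rm in}$ and $z$ both tend to zero at a fixed ratio of their logarithms, Eq. (19) applies to $T$ and to $\tau_z$. The ratio of two independent Gaussians has a Cauchy law, so

$$
{\rm Prob}(z_{\rm end}>z)\;\longrightarrow\;\frac2\pi\arctan\frac{\ln(1/z)}{c\mu\,\ln(1/\xi_{\rm in})}. \tag{26}
$$

Our results show that the free-fall signal of a runaway dilaton depends on whether inflation was eternal. They rest on Eqs. (2) and (3). They do not cover a dilaton kinetic term that depends on the inflaton, as happens when the plateau comes from a conformal rescaling, nor a strongly coupled dark sector.

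Within this framework, plateau inflation reconciles the mechanism with MICROSCOPE for couplings of order one, provided it began in the self-regenerating region. A signal above $10^{-18}$ then remains only in the window $12\mu\lesssim\Delta\lesssim16\mu$, where Eq. (24) would turn it into a measurement of the initial inflaton value.

If inflation was not eternal, Eq. (12) ties the signal to primordial gravitational waves. Should these be found with $r\gtrsim10^{-3}$, near the sensitivity planned for LiteBIRD [26], a test of free fall at the $10^{-17}$ level would have to see a violation, unless the inflaton had covered more than about $140\,\kappa$ Planck masses before our present horizon scale left the Hubble radius.

---

**References**

[1] T. R. Taylor and G. Veneziano, Phys. Lett. B **213**, 450 (1988).

[2] T. Damour and A. M. Polyakov, Nucl. Phys. B **423**, 532 (1994).

[3] T. Damour and K. Nordtvedt, Phys. Rev. Lett. **70**, 2217 (1993).

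[4] T. Damour, F. Piazza and G. Veneziano, Phys. Rev. Lett. **89**, 081601 (2002).

[5] T. Damour, F. Piazza and G. Veneziano, Phys. Rev. D **66**, 046007 (2002).

[6] G. Veneziano, J. High Energy Phys. **06**, 051 (2002).

[7] P. Touboul et al., Phys. Rev. Lett. **129**, 121102 (2022).

[8] BICEP/Keck Collaboration, Phys. Rev. Lett. **127**, 151301 (2021).

[9] T. Damour and J. F. Donoghue, Phys. Rev. D **82**, 084033 (2010).

[10] C. J. A. P. Martins and L. Vacher, arXiv:1911.10821.

[11] L. Vacher, N. Schöneberg, J. D. F. Dias, C. J. A. P. Martins and F. Pimenta, arXiv:2301.13500.

[12] Planck Collaboration, Astron. Astrophys. **641**, A6 (2020).

[13] P. Creminelli, S. Dubovsky, A. Nicolis, L. Senatore and M. Zaldarriaga, J. High Energy Phys. **09**, 036 (2008).

[14] N. Arkani-Hamed, S. Dubovsky, A. Nicolis, E. Trincherini and G. Villadoro, J. High Energy Phys. **05**, 055 (2007).

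[15] S. Dubovsky, L. Senatore and G. Villadoro, J. High Energy Phys. **04**, 118 (2009).

[16] L. A. Anchordoqui, I. Antoniadis and A. Bedroya, arXiv:2608.11086.

[17] V. Vennin and A. A. Starobinsky, Eur. Phys. J. C **75**, 413 (2015).

[18] D. H. Lyth, Phys. Rev. Lett. **78**, 1861 (1997).

[19] M. Yor, Adv. Appl. Probab. **24**, 509 (1992).

[20] A. Comtet, C. Monthus and M. Yor, J. Appl. Probab. **35**, 255 (1998).

[21] F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions* (Cambridge University Press, 2010).

[22] M. Malquarti and A. R. Liddle, arXiv:astro-ph/0203232.

[23] J. Martin and M. Musso, arXiv:astro-ph/0410190.

[24] A. A. Starobinsky, Phys. Lett. B **91**, 99 (1980).

[25] R. Kallosh, A. Linde and D. Roest, J. High Energy Phys. **11**, 198 (2013).

[26] LiteBIRD Collaboration, Prog. Theor. Exp. Phys. **2023**, 042F01 (2023).
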